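\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\rS}{\mathrm S}
\newcommand{\trans}{^\top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Friedland--Wang theorem\\ on the spectral norm of symmetric $d$-qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedland and Wang expressed the spectral norm of a symmetric tensor of order $d$ in two variables through the zeros of a polynomial of degree at most $(d-1)^2+1$, and listed the exceptional tensors for which this polynomial vanishes identically. We give a short proof of their whole theorem. The main step is a computation of the lowest term of the polynomial, which shows that the exceptional states are the entangled Dicke states, up to a unitary change of basis. Their spectral norm is therefore given by a closed formula. We deduce that the geometric measure of entanglement of every symmetric $d$-qubit can be computed in polynomial time.
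\end{abstract}

\section{Introduction}

The distance from a pure quantum state to the set of product states, known as its geometric measure of entanglement, is a function of the spectral norm of the underlying tensor. For general tensors this norm is NP-hard to compute \cite{HL13}. A symmetric state of $d$ qubits, however, is just a binary form of degree $d$, and one expects its norm to be governed by a polynomial in one variable.

Wei and Goldbart \cite{WG03} found the norm of the Dicke states, which correspond to monomials. Aulbach, Markham and Murao \cite{AMM10} studied general symmetric states through the zeros of the form, that is, through the Majorana representation. Friedland and Wang \cite[\S5]{FW16} attached to each symmetric $d$-qubit a polynomial $P$ of degree at most $(d-1)^2+1$. Their main theorem gives the complex and real spectral norms in terms of the zeros of $P$, and describes the \emph{exceptional} tensors, for which $P\equiv0$. Their later paper \cite{FW20} treats more variables and adds explicit complexity bounds. Both papers start from the critical points of the real part of the form, and both handle the exceptional family by a separate approximation procedure.

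The aim of this note is a simpler proof of this theorem, with all its parts. The main saving is in the exceptional cases. In \cite[\S6]{FW16} a degree argument shows that a certain rational map is a M\"obius map. One then counts the poles of a logarithmic derivative, separates three configurations of zeros, solves a matrix equation $\bar AA=\gamma^2I$ for each sign of $\gamma^2$, verifies the converse, and perturbs the tensor to approximate its norm. We replace these steps by one observation (Lemma \ref{lem:order}): if a zero of the form is rotated to the origin, then the lowest term of $P$ cannot cancel unless the form is a monomial. This gives the classification, its converse and the exact norm together. The formulas for the norm are proved by a single argument for both fields. It uses the equality case of the Cauchy--Schwarz inequality in place of critical points, and it does not exclude the exceptional tensors.

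The maps $\bF,\bH$ and the polynomial $P$ below are due to Friedland and Wang. So are the bounds in part \emph{1} of Lemma \ref{lem:ext} and the passage from $\bF$ to $\bH$ in part \emph{3} of Theorem \ref{thm:main}; we include their proofs. Rotating the zeros of the form is a standard device in the Majorana representation \cite{AMM10}, and the norm of a monomial is from \cite{WG03}. What appears to be new is Lemma \ref{lem:order} and its use. Apart from textbook facts we quote two results, both of which are also quoted in \cite{FW16}: Banach's theorem \eqref{banach} and, for the complexity statement only, univariate root finding.

The note is arranged as follows. In \S\ref{sec:norm} we fix the notation and discuss the vectors at which the spectral norm is attained. In \S\ref{sec:main} we state the theorem, prove all of it except the part on exceptional tensors, and derive polynomial-time computability. The remaining part is proved in \S\ref{sec:exc}. Appendix \ref{sec:ex} compares our formulas with examples computed in \cite{FW16}.

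\section{Spectral norm, entanglement and extremal vectors}\label{sec:norm}

Let $d\ge2$, $\F\in\{\R,\C\}$ and $[d-1]=\{1,\ldots,d-1\}$. Vectors in $\F^2$ are written as $\x=(x_0,x_1)\trans$ and carry the Euclidean norm. A symmetric tensor $\cS\in\rS^d\F^2$ is given by numbers $s_0,\ldots,s_d\in\F$: its entry with indices $i_1,\ldots,i_d\in\{0,1\}$ is $s_{i_1+\cdots+i_d}$. Let $\times$ denote contraction, without conjugation. The Hilbert--Schmidt norm and the spectral norm of $\cS$ are
\[
\|\cS\|=\Big(\sum_{j=0}^d\binom dj|s_j|^2\Big)^{1/2},\qquad
\|\cS\|_{\sigma,\F}=\max_{\x_i\in\F^2,\ \|\x_i\|=1}|\cS\times(\x_1\otimes\cdots\otimes\x_d)|.
\]
We abbreviate $\|\cS\|_{\sigma,\C}$ to $\|\cS\|_\sigma$. If $\|\cS\|=1$, then $\cS$ is a symmetric $d$-qubit state, and its geometric measure of entanglement is $\sqrt{2(1-\|\cS\|_\sigma)}$.

A bar over a polynomial, a rational function or a polynomial map means that its coefficients are conjugated. Put
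\begin{gather*}
f(\x)=\cS\times\otimes^d\x=\sum_{j=0}^d\binom djs_jx_0^{d-j}x_1^j,\\
\bF(\x)=\cS\times\otimes^{d-1}\x=\frac1d\nabla f(\x),\qquad \bH=\bar\bF\circ\bF.
\end{gather*}
Then $f(\x)=\x\trans\bF(\x)$ and $\bar\bF(\bar\x)=\overline{\bF(\x)}$. The maps $\bF$ and $\bH$ are homogeneous of degrees $d-1$ and $(d-1)^2$. Banach's theorem \cite{Ban38} (see also \cite{HKW09}) states that
\begin{equation}\label{banach}
\|\cS\|_{\sigma,\F}=\max\{|f(\x)|:\ \x\in\F^2,\ \|\x\|=1\}\quad\text{for }\cS\in\rS^d\F^2.
\end{equation}
Call a nonzero $\x\in\F^2$ \emph{extremal} if $|f(\x)|=\|\cS\|_{\sigma,\F}\|\x\|^d$. By \eqref{banach} and homogeneity, there is an extremal vector of the form $(0,1)\trans$ or $(1,z)\trans$ with $z\in\F$.

\begin{lemma}\label{lem:ext}
Let $\cS\in\rS^d\F^2$, $M=\|\cS\|_{\sigma,\F}$ and $\x\in\F^2$. Then
\begin{enumerate}
\item $\|\bF(\x)\|\le M\|\x\|^{d-1}$ and $\|\bH(\x)\|\le M^d\|\x\|^{(d-1)^2}$.
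\item If $\x$ is extremal, then $\bF(\x)=\lambda\bar\x$ with $|\lambda|=M\|\x\|^{d-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1}. The definition of $M$ gives $|\y\trans\bF(\x)|\le M\|\y\|\|\x\|^{d-1}$ for $\y\in\F^2$. Take $\y=\overline{\bF(\x)}$ to get the first bound. Since $\|\bH(\x)\|=\|\bF(\y)\|$, two applications of the first bound give the second.

\noindent\emph{2}. We have $M\|\x\|^d=|\x\trans\bF(\x)|\le\|\x\|\|\bF(\x)\|\le M\|\x\|^d$. So equality holds in the Cauchy--Schwarz inequality, and $\bF(\x)$ is a multiple of $\bar\x$ of norm $M\|\x\|^{d-1}$.
\end{proof}

\section{Computation of the spectral norm of symmetric $d$-qubits}\label{sec:main}

Define polynomials $\phi,p,q,u,v,P$ by evaluating at $\x=(1,z)\trans$:
\[
f(\x)=\phi(z),\quad \bF(\x)=(q(z),p(z))\trans,\quad \bH(\x)=(v(z),u(z))\trans,\quad P(z)=zv(z)-u(z).
\]
Explicitly,
\begin{equation}\label{explicit}
\begin{aligned}
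q&=\sum_{j=0}^{d-1}\binom{d-1}js_jz^j, &\qquad v&=\sum_{j=0}^{d-1}\binom{d-1}j\bar s_j\,p^jq^{d-1-j},\\
p&=\sum_{j=0}^{d-1}\binom{d-1}js_{j+1}z^j, & u&=\sum_{j=0}^{d-1}\binom{d-1}j\bar s_{j+1}\,p^jq^{d-1-j}.
\end{aligned}
\end{equation}
When $q\not\equiv0$ let $r=p/q$. Following \cite{FW16}, put
\begin{align*}
R&=\{z\in\C:\ p(z)=\bar zq(z)\}, & R'&=R\cap\R, & \lambda_q(z)&=\frac{|q(z)|}{(1+|z|^2)^{(d-2)/2}},\\
R_1&=\{z\in\C:\ P(z)=0\}, & R_1'&=R_1\cap\R, & \lambda_v(z)&=\frac{|v(z)|^{1/d}}{(1+|z|^2)^{(d-2)/2}}.
\end{align*}
Thus, for $\x=(1,z)\trans$,
\begin{equation}\label{meaning}
z\in R\iff\bF(\x)=q(z)\bar\x,\qquad z\in R_1\iff\bH(\x)=v(z)\x.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $\cS\in\rS^d\C^2$ be nonzero. Then
\begin{enumerate}
\item $p=\frac1d\phi'$ and $q=\phi-\frac1dz\phi'$. For $d>2$, the system $\bF(\x)=\bar\x$ has a nonzero solution proportional to $(1,z)\trans$ if and only if $z\in R$ and $q(z)\ne0$, and one proportional to $(0,1)\trans$ if and only if $s_{d-1}=0$ and $s_d\ne0$.

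\item $P$ has degree at most $(d-1)^2+1$. If $q\not\equiv0$, then $\bar r\circ r=u/v$. For $d>2$, the system $\bH(\x)=\x$ has a nonzero solution proportional to $(1,z)\trans$ if and only if $z\in R_1$ and $v(z)\ne0$.

\item $R'$ consists of the real zeros of $zq-p$. Moreover $R\subseteq R_1$, and $|v(z)|=|q(z)|^d$ for $z\in R$.

\item $P\equiv0$ if and only if, for some $A\ne0$ and $k\in[d-1]$,
\begin{equation}\label{exc}
\phi(z)=Az^k\qquad\text{or}\qquad\phi(z)=A(z+a)^k(z+b)^{d-k}\ \text{ with }a\bar b=-1.
\end{equation}
In both cases
\begin{equation}\label{closed}
\|\cS\|_\sigma=\|\cS\|\binom dk^{1/2}\Big(\frac kd\Big)^{k/2}\Big(1-\frac kd\Big)^{(d-k)/2},
\end{equation}
and $\|\cS\|_{\sigma,\R}=\|\cS\|_\sigma$ if $\cS$ is real. In the second case, if $A,a,b$ are real, then the equation $r(t)=t$ has one or two solutions in $\C$. They are real, and they may be used in place of $R'$ in \eqref{real}.

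\item The complex spectral norm is
\begin{equation}\label{complex}
\|\cS\|_\sigma=\max\big(\{|s_d|\}\cup\lambda_q(R)\big)=\max\big(\{|s_d|\}\cup\lambda_v(R_1)\big).
\end{equation}

\item If $\cS$ is real, then
\begin{equation}\label{real}
\|\cS\|_{\sigma,\R}=\max\big(\{|s_d|\}\cup\lambda_q(R')\big)=\max\big(\{|s_d|\}\cup\lambda_v(R_1')\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1} and \emph{2}. The formulas for $p$ and $q$ restate $\bF=\frac1d\nabla f$ and $f(\x)=\x\trans\bF(\x)$. From \eqref{explicit} we read off the degree bound, as well as $u=q^{d-1}\bar p(r)$ and $v=q^{d-1}\bar q(r)$, which give $\bar r\circ r=u/v$. (Here $\bar q(r)\not\equiv0$. This is clear if $r$ is not constant. If $r\equiv c$, then $s_j=s_0c^j$ and $\bar q(c)=\bar s_0(1+|c|^2)^{d-1}\ne0$.)

For $t\in\C\setminus\{0\}$, the equations $\bF(t\x)=\overline{t\x}$ and $\bH(t\x)=t\x$ read
\[
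\bF(\x)=\bar t\,t^{1-d}\,\bar\x\qquad\text{and}\qquad\bH(\x)=t^{-d(d-2)}\x.
\]
For $d>2$ each of the two scalar factors takes every nonzero complex value. The statements on solutions now follow from \eqref{meaning} and $\bF((0,1)\trans)=(s_{d-1},s_d)\trans$.

\smallskip\noindent
\emph{3}. The first claim holds because $\bar z=z$ on $\R$. If $z\in R$ and $\x=(1,z)\trans$, then
\[
\bH(\x)=\bar\bF\big(q(z)\bar\x\big)=q(z)^{d-1}\,\overline{\bF(\x)}=q(z)^{d-1}\,\overline{q(z)}\,\x,
\]
which proves the other two.

\smallskip\noindent
\emph{4}. See \S\ref{sec:exc}. This part is not used for \emph{5} and \emph{6}.

\smallskip\noindent
\emph{5} and \emph{6}. Suppose that $\cS\in\rS^d\F^2$, and let $M=\|\cS\|_{\sigma,\F}$. By \emph{3} we have $\lambda_q=\lambda_v$ on $R\subseteq R_1$. So it suffices to show that $M$ is an upper bound for $\{|s_d|\}\cup\lambda_v(R_1\cap\F)$ and belongs to $\{|s_d|\}\cup\lambda_q(R\cap\F)$.

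First, $|s_d|=|f((0,1)\trans)|\le M$. If $z\in R_1\cap\F$ and $\x=(1,z)\trans$, then \eqref{meaning} and Lemma \ref{lem:ext} give $|v(z)|\le M^d\|\x\|^{d(d-2)}$, that is, $\lambda_v(z)\le M$.

Second, if $(0,1)\trans$ is extremal, then $|s_d|=M$. Otherwise some $(1,z)\trans$ with $z\in\F$ is extremal, and part \emph{2} of Lemma \ref{lem:ext} says precisely that $z\in R$ and $\lambda_q(z)=M$.
\end{proof}

\begin{remark}
Parts \emph{1}--\emph{4} contain the parts with the same numbers of the theorem in \cite[\S5]{FW16}. There the condition $a\bar b=-1$ is parametrized as $a=ce^{-\mathrm i\theta}$, $b=-c^{-1}e^{-\mathrm i\theta}$ with real $c\ne0$ and $\theta$, and \eqref{closed} is given for monomials only. Formulas \eqref{complex} and \eqref{real} are parts \emph{5}--\emph{8} of that theorem, without the assumptions $d>2$, $q\not\equiv0$ and $P\not\equiv0$. The condition $d>2$ in parts \emph{1} and \emph{2} is implicit in \cite{FW16}. It is used only for the ``if'' directions, which fail for $f=2x_0^2$ at $z=0$.
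\end{remark}

To turn the theorem into an algorithm we use the following fact \cite{NR96,MSW15}. Given a nonzero $Q\in\mathbb Z[z]$ and $\kappa\in\N$, one can compute a list of Gaussian rationals such that every zero of $Q$ is within $2^{-\kappa}$ of a member of the list. The number of bit operations is polynomial in $\kappa$, the degree of $Q$ and the bit length of its coefficients. Multiple zeros are allowed.

\begin{corol}\label{cor:poly}
Let $\cS\in\rS^d\F^2$ be nonzero, with Gaussian integer entries of modulus at most $2^\tau$. Let $M=\|\cS\|_{\sigma,\F}$ and $N\in\N$. A rational number $L$ with
\[
(1-2^{-N})M\le\sqrt L\le M
\]
can be computed with a number of bit operations polynomial in $d$, $\tau$ and $N$.
\end{corol}

\begin{proof}
Expand $P$ by \eqref{explicit}; its coefficients have $O(d(d+\tau))$ bits. If $P\equiv0$, then \eqref{closed} gives $L=M^2$ exactly. Indeed, \eqref{closed} is symmetric in $k$ and $d-k$, so we may take for $k$ the largest multiplicity of a zero of $\phi$. This is the least $j$ with $\gcd(\phi,\phi',\ldots,\phi^{(j)})=1$, and it is found in polynomial time.

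If $P\not\equiv0$, approximate the zeros of $P\bar P\in\mathbb Z[z]$ within $\delta=2^{-N}/(2d)$. When $\F=\R$, replace each approximation by its real part. Let $L$ be the largest of $|s_d|^2$ and the numbers $|\phi(w)|^2/(1+|w|^2)^d$, where $w$ runs over the resulting list. These are values of $|f|^2$ at unit vectors of $\F^2$, so $\sqrt L\le M$, with equality if $(0,1)\trans$ is extremal. Otherwise, as in the proof of the theorem, $(1,z)\trans$ is extremal for some $z\in R_1\cap\F$, and $|z-w|\le\delta$ for some $w$ in the list. The vectors $(1,z)\trans$ and $(1,w)\trans$ have norm at least one, so their normalizations $\x$ and $\y$ satisfy $\|\x-\y\|\le2\delta$. Changing the factors of $\otimes^d\x$ to $\y$ one at a time, we get $|f(\x)-f(\y)|\le dM\|\x-\y\|\le2^{-N}M$. Hence $\sqrt L\ge|f(\y)|\ge(1-2^{-N})M$.
\end{proof}

In particular, for $\F=\C$ the number $\big(2(1-\sqrt L/\|\cS\|)\big)^{1/2}$ is within $2^{(1-N)/2}$ of the geometric measure of entanglement of the state $\cS/\|\cS\|$. General entries are handled by rounding and clearing denominators, since the spectral norm of the rounding error is at most its Hilbert--Schmidt norm.

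\section{The exceptional tensors}\label{sec:exc}

We now prove part \emph{4} of Theorem \ref{thm:main}, beginning with the case $\phi(0)=0$. By the \emph{order} of a rational function we mean its order of vanishing at $z=0$.

\begin{lemma}\label{lem:order}
Let $\phi(z)=c_kz^k+\cdots+c_mz^m$, where $1\le k\le m\le d$ and $c_kc_m\ne0$. Then $P\equiv0$ if and only if $k=m<d$. If $k<m$, then $P$ has order $k(d-1)+1-m$.
\end{lemma}

\begin{proof}
If $k=d$, then $q=v=0$ and $P=-\bar c_dp^{d-1}\not\equiv0$. Assume that $k<d$. By part \emph{1} of Theorem \ref{thm:main}, $p$ has order $k-1$, $q$ has order $k$, and $(d-j)zp-jq=z\phi'-j\phi$. Now $dv$ and $du$ are the two partial derivatives of $\bar f=\sum_j\bar c_jx_0^{d-j}x_1^j$ at $(q,p)\trans$. Hence, as rational functions,
\begin{equation}\label{key}
d\cdot P=\sum_{j=k}^m\bar c_j\,q^{d-j-1}p^{j-1}\big((d-j)zp-jq\big)
=\sum_{j=k}^m\bar c_j\,q^{d-j-1}p^{j-1}\,(z\phi'-j\phi).
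\end{equation}
If $k=m$, then $z\phi'=k\phi$, and so $P\equiv0$. Let $k<m$. Since $z\phi'-j\phi=(k-j)c_kz^k+\cdots$, the summand with index $j$ has order at least
\[
k(d-j-1)+(k-1)(j-1)+k=k(d-1)+1-j,
\]
with equality for $j=m$. So the last summand has smaller order than all the others, and its order is that of $P$.
\end{proof}

\begin{proof}[Proof of part 4 of Theorem \ref{thm:main}]
By homogeneity, $P\equiv0$ means that $\x$ and $\bH(\x)$ are linearly dependent for every $\x\in\C^2$. Let $U$ be unitary, and replace $f(\x)$ by $f(U\x)$. Then $\bF(\x)$ becomes $U\trans\bF(U\x)$, and $\bH(\x)$ becomes
\[
U^*\bar\bF\big(\bar UU\trans\bF(U\x)\big)=U^{-1}\bH(U\x).
\]
So this substitution does not affect the condition $P\equiv0$. Nor does it change $\|\cS\|$ or $\|\cS\|_\sigma$. A binary form vanishes at some unit vector of $\C^2$, and taking this vector as the first column of $U$ makes $\phi(0)=0$. Lemma \ref{lem:order} therefore shows that $P\equiv0$ if and only if
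\begin{equation}\label{monomial}
f(U\x)=c\,x_0^{d-k}x_1^k\quad\text{for some unitary $U$, $c\ne0$ and $k\in[d-1]$}.
\end{equation}
Equivalently, $f=\ell_0^{d-k}\ell_1^k$ for nonzero linear forms $\ell_0,\ell_1$ whose coefficient vectors are orthogonal in $\C^2$. Up to order and scalar factors, such a pair is either $x_0,\,x_1$ or $ax_0+x_1,\,bx_0+x_1$ with $a\bar b+1=0$. This is \eqref{exc}.

The tensor of the monomial in \eqref{monomial} has Hilbert--Schmidt norm $|c|\binom dk^{-1/2}$. By the inequality of arithmetic and geometric means, the maximum modulus of this monomial on the unit sphere is attained at the real vector $(\sqrt{1-k/d},\sqrt{k/d})\trans$. Together with \eqref{banach}, this gives \eqref{closed}.

Suppose that $\cS$ is real. If $\phi$ is a monomial or $a,b$ are real, then $U$ can be chosen real, so the maximum of $|f|$ is attained at a real vector. Otherwise $-a$ and $-b$ are conjugate zeros of $\phi$ of equal multiplicity. Then $a^2=-1$ and $f=A(x_0^2+x_1^2)^{d/2}$, which has maximum modulus $|A|$ at $(1,0)\trans$. In each case $\|\cS\|_{\sigma,\R}=\|\cS\|_\sigma$.

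Finally let $A,a,b$ be real, so that $ab=-1$. Put $\alpha=kb+(d-k)a$, $\beta=ka+(d-k)b$ and $W=\frac Ad(z+a)^{k-1}(z+b)^{d-k-1}$. Then
\[
p=(dz+\alpha)W,\qquad q=(\beta z-d)W,\qquad d^2+\alpha\beta=k(d-k)(a-b)^2>0.
\]
Thus $r(t)=t$ is the equation $\beta t^2-2dt-\alpha=0$, which has two real roots if $\beta\ne0$ and one if $\beta=0$. These roots lie in $R'$. Any other point of $R'$ is a zero of $W$, where $\lambda_q$ vanishes, and may be omitted from \eqref{real}.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

The following comparisons are not used in the proofs.

\begin{exm}
The appendix of \cite{FW16} lists three states from \cite{AMM10} with $\phi=c_kz^k+c_mz^m$ and $(d,k,m)=(8,1,6)$, $(9,2,7)$, $(10,2,8)$. By Lemma \ref{lem:order}, $z=0$ is a zero of $P$ of multiplicity $2$, $10$ and $11$ respectively. These are the multiplicities found there numerically.
\end{exm}

\begin{exm}
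Let $d=2k$, $\|\cS\|=1$ and $\phi=A(z^2-1)^k$. This is \eqref{exc} with $a=1$ and $b=-1$, so \eqref{closed} gives $\|\cS\|_\sigma=2^{-k}\binom{2k}k^{1/2}$. For $k=2,3,4$ we get $\sqrt{3/8}$, $\sqrt5/4$ and $\sqrt{35/128}$, in agreement with \cite[\S6]{FW16}.
\end{exm}

\begin{thebibliography}{9}

\bibitem{AMM10} M. Aulbach, D. Markham and M. Murao, The maximally entangled symmetric state in terms of the geometric measure, \emph{New J. Phys.} 12 (2010), 073025.

\bibitem{Ban38} S. Banach, \"Uber homogene Polynome in $(L^2)$, \emph{Studia Math.} 7 (1938), 36--44.

\bibitem{FW16} S. Friedland and L. Wang, The geometric measure of entanglement of symmetric $d$-qubits is computable, arXiv:1608.01354 (2016), version dated March 4, 2017.

\bibitem{FW20} S. Friedland and L. Wang, Spectral norm of a symmetric tensor and its computation, \emph{Math. Comp.} 89 (2020), 2175--2215, arXiv:1808.03864.

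\bibitem{HL13} C. J. Hillar and L.-H. Lim, Most tensor problems are NP-hard, \emph{J. ACM} 60 (2013), Art. 45.

\bibitem{HKW09} R. H\"ubener, M. Kleinmann, T.-C. Wei, C. Gonz\'alez-Guill\'en and O. G\"uhne, Geometric measure of entanglement for symmetric states, \emph{Phys. Rev. A} 80 (2009), 032324.

\bibitem{MSW15} K. Mehlhorn, M. Sagraloff and P. Wang, From approximate factorization to root isolation with application to cylindrical algebraic decomposition, \emph{J. Symbolic Comput.} 66 (2015), 34--69, arXiv:1301.4870.

\bibitem{NR96} C. A. Neff and J. H. Reif, An efficient algorithm for the complex roots problem, \emph{J. Complexity} 12 (1996), 81--115.

\bibitem{WG03} T.-C. Wei and P. M. Goldbart, Geometric measure of entanglement and applications to bipartite and multipartite quantum states, \emph{Phys. Rev. A} 68 (2003), 042307.

\end{thebibliography}

\end{document}
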